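# Cutting down trees with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic distribution of the number of uniform edge cuts needed to isolate the root, or $k$ random nodes, in a random tree with prescribed degrees. Our limit theorems cover every sequence of degree sequences, up to passing to a subsequence. In particular, we treat conditioned Galton–Watson trees with an arbitrary critical offspring distribution, and we obtain an explicit limit law in the stable case. The proofs rest on an exact identity for the edge cutting of $\mathbf p$-trees.

## 1. Introduction

Meir and Moon [17] proposed the following way to destroy a rooted tree $\mathbf t$. Delete a uniformly random edge, discard the part that does not contain the root, and repeat until only the root is left. Write $\kappa(\mathbf t)$ for the number of deletions.

Let $T_n$ be a critical Galton–Watson tree with finite offspring variance $v>0$, conditioned to have $n$ nodes. Janson [15], extending work of Panholzer [18], proved that $\kappa(T_n)/\sqrt{vn}$ has a Rayleigh limit. Addario-Berry, Broutin and Holmgren [2] explained this by an exact identity: in a uniform Cayley tree, the number of cuts has the law of the length of a random path. The isolation of several nodes was treated in [2, 5, 6].

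This paper removes the assumption on the variance, and more generally all assumptions on the degrees. We show that the number of cuts is in general governed by a *randomly weighted sum of the degrees* along a random path. This sum is proportional to the length of the path when no degree is large, which accounts for the Rayleigh law.

We use the planted procedure of [2]. Given a sequence $S=(v_1,\dots,v_k)$ of nodes, form $\mathbf t\langle S\rangle$ by giving each $v_j$ a new child $w_j$. Delete uniformly random edges from the components that contain some $w_j$, until all the $w_j$ are isolated. Let $M(\mathbf t,S)$ be the number of deletions.

For a node $v$ of $\mathbf t$, let $N_v$ be its number of children in the subtree of $\mathbf t\langle S\rangle$ spanned by the root and $w_1,\dots,w_k$. Set $N_v=0$ if $v$ is not in this subtree. Throughout, the $E_{v,j}$ are standard exponential variables, independent of each other and of everything else, and
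$$E_v^*(m)=\max_{1\le j\le m}E_{v,j},\qquad E_v^*(0)=0 .$$

Let $\mathbf p$ be a probability vector on $[n]$ with positive entries. A *$\mathbf p$-tree* is a random rooted tree on $[n]$ that equals $\mathbf t$ with probability $\prod_v p_v^{c_v(\mathbf t)}$, where $c_v(\mathbf t)$ is the number of children of $v$. Uniform $\mathbf p$ gives the uniform Cayley tree.

**Theorem 1.1.** *Let $T$ be a $\mathbf p$-tree, let $k\ge1$, and let $S_k$ consist of $k$ independent nodes with law $\mathbf p$. Remove the edges of $T\langle S_k\rangle$ at independent standard exponential times. Let $C_t$ be the set of nodes of $T$ still joined to some $w_j$ at time $t$. Then*
$$\int_0^\infty \mathbf p(C_t)\,dt\ \overset d=\ \sum_{v}p_v\,E_v^*(N_v).$$

Take $\mathbf p$ uniform and $k=1$, and multiply by $n$. Cuts occur at rate $|C_t|$, so the left side is a sum of $M(T,S_1)$ independent exponentials. The right side has one exponential for each node on the path from the root to a uniform node. This recovers the one-node identity of [2].

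In the remaining statements $S_k=(V_1,\dots,V_k)$ consists of independent uniform nodes, $k$ is fixed, and $d_v$ is the number of children of $v$ before planting. Put
$$W_k=\sum_v (d_v-1)_+\,E_v^*(N_v).$$
Thus $W_1$ is the sum of $(d_v-1)_+E_{v,1}$ along the path from the root to $V_1$.

**Theorem 1.2.** *Let $\xi$ be any offspring distribution with mean one and $\xi_1\ne1$. Let $T_n$ be a Galton–Watson tree with this distribution, conditioned to have $n$ nodes. As $n\to\infty$ through the possible sizes,*
$$\sup_x\big|\mathbf P(M(T_n,S_k)\le x)-\mathbf P(W_k\le x)\big|\to0,\qquad \sup_x\big|\mathbf P(\kappa(T_n)\le x)-\mathbf P(W_1\le x)\big|\to0 .$$

We also write $\xi$ for a random variable with the offspring distribution.

**Corollary 1.3.** *Suppose in addition that $\xi$ has span one and is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Normalize $a_n$ by $n\log\mathbf E e^{-\lambda(\xi-1)/a_n}\to\lambda^\alpha$ for $\lambda\ge0$. Then $\kappa(T_n)/a_n$ converges in distribution to a variable $Z$ whose law is determined by*
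$$\mathbf E\exp\big(-\lambda G^{1/\alpha}Z\big)=\Big(\int_0^\infty e^{-x}(1+\lambda x)^{\alpha-1}dx\Big)^{-1},\qquad\lambda\ge0,$$
*where $G$ is an independent Gamma$(1-1/\alpha)$ variable.*

In particular $\mathbf EZ=(\alpha-1)\Gamma(1-1/\alpha)$. For $\alpha=2$, the variable $Z/\sqrt2$ is Rayleigh, whether or not the variance is finite. For $\alpha<2$, the number of cuts has order $a_n=n^{1/\alpha+o(1)}$, whereas distances have order $n/a_n$.

These results come from theorems about fixed degrees. Let $d_1\ge\dots\ge d_n\ge0$ be integers, depending on $n$, with sum $n-1$. Let $T_n$ be uniform among the rooted trees on $[n]$ in which each $i$ has $d_i$ children. Put
$$\sigma_n^2=\sum_i d_i(d_i-1),\qquad s_n^2=\sigma_n^2+\log n .$$

The limits use the line-breaking construction of inhomogeneous continuum random trees [3, 11]. Let $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. Take independent Poisson processes: $\Pi_i$ of rate $\theta_i$ on $(0,\infty)$ for each $i\geq 1$, and $\Pi_0$ of intensity $\theta_0^2$ on $\{(z,y):0<z<y\}$. There are two kinds of *cutpoints*.

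- Each point of $\Pi_i$ other than the first is a cutpoint. Its *joinpoint* is the first point of $\Pi_i$.
- For $(z,y)\in\Pi_0$, the point $y$ is a cutpoint with joinpoint $z$.

List the cutpoints as $\eta_1<\eta_2<\cdots$, and define
$$Z_k(\theta)=\theta_0^2\,\eta_k+\sum_{i\ge1}\theta_i\,E_i^*\big(|\Pi_i\cap(0,\eta_k)|\big).$$

**Theorem 1.4.** *Suppose that $\sigma_n/n\to0$ and $\sigma_n/s_n\to\zeta\in[0,1]$. If $\zeta>0$, suppose also that $d_i/\sigma_n\to\theta_i$ for each $i\ge1$. Then, with $\mathcal N$ an independent standard normal variable,*
$$\frac{M(T_n,S_k)-2k\log n}{s_n}\overset d\to \zeta Z_k(\theta)+\sqrt{2k(1-\zeta^2)}\,\mathcal N,\qquad
\frac{\kappa(T_n)-\log n}{s_n}\overset d\to \zeta Z_1(\theta)+\sqrt{1-\zeta^2}\,\mathcal N .$$
*If $\zeta>0$, then also $W_k/\sigma_n\overset d\to Z_k(\theta)$.*

It remains to treat degrees of order $n$. The limit then involves a $\mathbf p$-tree on a possibly countable set, defined in Section 2.2.

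**Theorem 1.5.** *Suppose that $d_i/n\to\rho_i$ for each $i\ge1$, and that $\rho=\sum_i\rho_i>0$. Put*
$$p_i=\rho_i/\rho,\qquad q(t)=\frac{\rho e^{-t}}{1-(1-\rho)e^{-t}}.$$
*Take a $\mathbf p$-tree on $\{i:\rho_i>0\}$, planted at $k$ independent nodes with law $\mathbf p$. Remove its edges at independent times, with survival function $q(t)$ for ordinary edges and $e^{-t}q(t)$ for planted edges. With $C_t$ as in Theorem 1.1,*
$$\frac{M(T_n,S_k)}n\overset d\to\int_0^\infty q(t)\,\mathbf p(C_t)\,dt .$$
*The same holds for $\kappa(T_n)/n$ if the $\mathbf p$-tree is instead planted once, at its root, by an edge with survival function $e^tq(t)$. This edge may survive forever.*

Since $d_1(d_1-1)\le\sigma_n^2\le nd_1$, every sequence of degree sequences has a subsequence to which Theorem 1.4 or Theorem 1.5 applies.

**Remarks.**

⋆ If $d_1=o(\sigma_n)$, then $Z_k=\eta_k$ is a chi variable with $2k$ degrees of freedom, as in [2, 5, 6]. If $d_1\sim\sigma_n$, then $Z_k$ is the maximum of $k$ standard exponentials. If $\rho_1=\rho<1$ in Theorem 1.5, then evaluating the integral gives $\kappa(T_n)/n\overset d\to\frac{\rho}{1-\rho}\min(E,\log(1/\rho))$, with $E$ standard exponential.

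⋆ The closest earlier results with large degrees concern different cutting rules. Abraham and Delmas [1] cut Lévy trees at their branch points as well as on the skeleton. They anticipated that uniform edge cutting and degree-biased node cutting would behave differently under infinite variance. Dieuleveut [12] treated the degree-biased rule for stable Galton–Watson trees. Broutin and Wang [10] found exact identities for $\mathbf p$-trees in which *nodes* are removed with probability proportional to $\mathbf p$. For all these rules the answer is a distance. For uniform edge deletion, limits of the fragment sizes were obtained in [3, 7, 8]. To our knowledge, the limit law of the number of cuts had not been identified in the infinite-variance case.

⋆ Theorem 1.1 of [2] states that, for a Cayley tree, $M(T_n,S_k)-k$ has the law of the number of edges spanned by the root and $k$ uniform nodes. This exact statement fails when $n,k\ge2$. Indeed, $M=k$ precisely when the planted edges are removed first, which has probability $\binom{n+k-1}{k}^{-1}$. The spanned subtree has no edge with probability $n^{-k}$. The case $k=1$ and the asymptotic statement in [2] are unaffected. Theorem 1.1 above gives an exact identity for this procedure for all $k$.

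⋆ Our identity holds for each $k$ separately. We do not identify the joint law for different sets of nodes, that is, the cut-tree.

**Plan of the paper.** Section 2 sets up notation. Theorem 1.1 is proved in Section 3, and Theorems 1.4 and 1.5 in Section 4. Section 5 deduces the results on Galton–Watson trees.

## 2. Notation and definitions

We write $(x)_j=x(x-1)\cdots(x-j+1)$, and often drop the index $n$.

### 2.1. Clocks and records

Give the edges independent standard exponential clocks. The *sources* are $w_1,\dots,w_k$ in the *planted case*. In the *root case* the root is the only source, and we set $k=1$. Let $C_t$ be the set of nonplanted nodes joined to a source by edges whose clocks exceed $t$.

As in [15], an edge is *cut* if its clock is the smallest on a path that starts at a source and ends with this edge. Let $M(t)$ count the cut edges with clock at most $t$. Then $M(\infty)$ has the law of $M(T,S_k)$ in the planted case, and of $\kappa(T)$ in the root case.

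The jump rate of $M$ at time $t$ is the number of edges in the components of the sources. This number is at most $n+k$, and it differs from $|C_t|$ by at most $k$. The compensated process is a martingale whose variance is the mean of the compensator. Hence
$$\mathbf EM(t)\le(n+k)t,\qquad \mathbf E\Big|M(t)-\int_0^t|C_u|\,du\Big|\le\sqrt{(n+k)t}+kt. \tag{2.1}$$
Approximations of this kind are used in [2, 6].

### 2.2. Trees built from words

Let $X=(X_1,X_2,\dots)$ be a word. Call $j$ a *repeat* if $X_j\in\{X_1,\dots,X_{j-1}\}$, and list the repeats as $R_1<R_2<\cdots$.

Define a tree $\mathbf t_m(X)$, rooted at $X_1$, by giving $X_j$ one child for each $j<R_m$. This child is $X_{j+1}$ if $j+1$ is not a repeat. It is a new leaf, numbered $l$, if $j+1=R_l$. Each letter then has as many children as it has occurrences before $R_m$.

We use the following theorem of Camarri and Pitman [11]. Let the $X_j$ be independent with a discrete law $\mathbf p$. The edges $\{X_j,X_{j+1}\}$ for which $j+1$ is not a repeat form a tree $T$ rooted at $X_1$. It is a $\mathbf p$-tree when the support is finite, and we take this as the definition otherwise. The nodes $X_{R_l-1}$, $l\ge1$, are independent with law $\mathbf p$, and are independent of $T$. Consequently:

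(F) The subtree of the planted $\mathbf p$-tree $T\langle S_m\rangle$ spanned by the root and $w_1,\dots,w_m$ has the law of $\mathbf t_m(X)$.

For finite support, the probability of $\mathbf t$ is $p_{\text{root}}\prod_vp_v^{\deg(v)-1}$, where $\deg$ is the graph degree. So, given the unrooted tree, the root has law $\mathbf p$. We call this *rerooting invariance*.

### 2.3. The limit variables

Since $\sum_i\theta_i^2\le1$, bounded intervals contain finitely many cutpoints. There are infinitely many in all, because $\theta_0>0$ or $\theta_1>0$. Let $\mathcal R_m$ be the real tree obtained from $[0,\eta_1]$, rooted at $0$, by attaching $(\eta_l,\eta_{l+1}]$ at the joinpoint of $\eta_l$ for each $l<m$. Its leaves are $\eta_1,\dots,\eta_m$.

**Proposition 2.1.** *The variable $Z_k(\theta)$ is finite and has no atoms. For $\lambda>0$,*
$$\mathbf Ee^{-\lambda Z_1(\theta)}=\mathbf E\Big[1-\frac\lambda{\eta_1}\,\Big|\,\eta_1>\lambda\Big],\qquad\text{where}\quad \pi(x):=\mathbf P(\eta_1>x)=e^{-\theta_0^2x^2/2}\prod_{i\ge1}(1+\theta_ix)e^{-\theta_ix}.$$

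*Proof.* On $\{\eta_k\le x\}$, the series defining $Z_k$ is at most $\sum_i\theta_iE_i^*(k)\mathbf 1\{\Pi_i\cap(0,x)\ne\varnothing\}$. This bound has mean at most $kx$, so $Z_k$ is finite.

If some $\Pi_i$ with $i\geq1$ meets $(0,\eta_k)$, then $Z_k$ has an atomless conditional law given the Poisson processes. Otherwise $\theta_0>0$ and $Z_k=\theta_0^2\eta_k$, and $\eta_k$ has no atoms.

On $\{\eta_1=x\}$, each $\Pi_i$ has at most one point before $x$. Splitting according to the process that produces $\eta_1$, we find that $\mathbf E[e^{-\lambda Z_1};\eta_1\in dx]/dx$ equals
$$\Big[e^{-\theta_0^2(x^2/2+\lambda x)}\prod_{i\geq1}e^{-\theta_ix}\Big(1+\frac{\theta_ix}{1+\lambda\theta_i}\Big)\Big]\cdot\Big[\theta_0^2x+\sum_{i\geq1}\frac{\theta_i^2x}{1+\theta_i(x+\lambda)}\Big].$$
The first bracket is $\pi(x+\lambda)/\pi(\lambda)$. The second is $-\frac{x}{x+\lambda}\frac{\pi'(x+\lambda)}{\pi(x+\lambda)}$. Integrate over $x>0$. ∎

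## 3. Cutting down $\mathbf p$-trees

We prove Theorem 1.1 by showing that the Laplace transforms of its two sides obey the same recursion. Fix $\lambda\ge0$.

Let $B\subseteq[n]$ be nonempty. Give a rooted tree $\mathbf t$ on $B$, together with $S=(v_1,\dots,v_k)\in B^k$, the weight $\prod_{v\in B}p_v^{c_v(\mathbf t)}\prod_jp_{v_j}$. We do not renormalize $\mathbf p$ on $B$. Define two weighted sums over all pairs $(\mathbf t,S)$:

- $g_k(B)$ is the weighted sum of $\mathbf E\exp(-\lambda\int_0^\infty\mathbf p(C_t)\,dt)$;
- $\tilde g_k(B)$ is the weighted sum of $\mathbf E\exp(-\lambda\sum_vp_vE^*_v(N_v))$.

For $k=0$, both equal the total weight $g_0(B)$ of the rooted trees on $B$. We must show that $g_k([n])=\tilde g_k([n])$.

### 3.1. The first cut

For $k\ge1$, the first clock rings at rate $|B|-1+k$, and until then $C_t=B$. If it belongs to a planted edge, summing over the node carrying that edge gives a factor $\mathbf p(B)$. Otherwise the tree splits into a part on a set $B'$ containing the root and a part on $B''=B\setminus B'$, and these evolve independently. Summing over the endpoint of the deleted edge in $B'$ gives a factor $\mathbf p(B')$. Therefore
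$$\big(|B|-1+k+\lambda\mathbf p(B)\big)g_k(B)=k\,\mathbf p(B)g_{k-1}(B)+\sum_{B'\sqcup B''=B}\ \sum_{j=0}^k\binom kj\mathbf p(B')g_j(B')g_{k-j}(B''), \tag{3.1}$$
where $B'$ and $B''$ are nonempty. By induction on $|B|+k$, these equations and $g_0$ determine all the $g_k(B)$. Counting trees with a distinguished edge in the same way gives
$$(|B|-1)g_0(B)=\sum_{B'\sqcup B''=B}\mathbf p(B')g_0(B')g_0(B''). \tag{3.2}$$

We encode these relations by formal series in commuting variables $r,z_1,\dots,z_n$, subject to $z_i^2=0$. The coefficients are smooth functions of a real variable $y$. With $z^B=\prod_{i\in B}z_i$, let
$$F=\sum_{B\neq\varnothing}z^Be^{y\mathbf p(B)}g_0(B),\qquad P=\sum_{B\neq\varnothing}\sum_{k\ge1}z^B\frac{r^k}{k!}e^{y\mathbf p(B)}g_k(B).$$
Let $\mathcal L$ be the derivation that multiplies $z^Br^k$ by $|B|+k$. Then (3.2) reads $(\mathcal L-1)F=F\partial_yF$, and (3.1) reads
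$$(\mathcal L-1)P+\lambda\partial_yP=r\,\partial_y(F+P)+F\partial_yP+P\partial_yF+P\partial_yP. \tag{3.3}$$

For any series $P$, introduce
$$Y=y+F,\qquad J=\partial_yY,\qquad Q=r+P,\qquad \mathcal D=\mathcal L+(\lambda-F-Q)\partial_y .$$
The operator $\mathcal D$ is a derivation. Since $\mathcal LF=FJ$, we always have
$$\mathcal DY=(\lambda-Q)J. \tag{3.4}$$
Rearranging (3.3) shows that it is equivalent to
$$\mathcal DQ=QJ. \tag{3.5}$$

### 3.2. Decomposition at the root

Now let $P$ be the series formed from $\tilde g$ instead of $g$, and define $Q$ and $\mathcal D$ from it. It suffices to verify (3.5).

A rooted tree consists of a root $i$ and a set of subtrees, each of which receives an extra weight $p_i$. Hence
$$F=\sum_iz_ie^{p_iY},\qquad\text{and so}\qquad \partial_yF=J\sum_ip_iz_ie^{p_iY}. \tag{3.6}$$

In a tree with at least one planted node, the root $i$ has $j=N_i\ge1$ children leading to planted nodes. Each is either a planted node or the root of a subtree containing one, and so is counted by $p_i(r+P)=p_iQ$. The other subtrees contribute $e^{p_iF}$. Finally,
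$$\mathbf Ee^{-\lambda p_iE_i^*(j)}=\prod_{l=1}^j\frac{l}{l+\lambda p_i},$$
because $E_i^*(j)$ is a sum of independent exponentials with rates $1,\dots,j$. Thus
$$P=\sum_iz_ie^{p_iY}h_i(Q),\qquad h_i(x)=\sum_{j\ge1}\frac{(p_ix)^j}{\prod_{l=1}^j(l+\lambda p_i)} .$$
Comparing coefficients gives
$$x\,h_i'(x)+p_i(\lambda-x)h_i(x)=p_ix. \tag{3.7}$$

Put $\Delta=\mathcal DQ-QJ$ and $\Omega=\sum_iz_ie^{p_iY}h_i'(Q)$. We have $\mathcal Dr=r$ and $\mathcal Dz_i=z_i$. Using the chain rule, then (3.4), (3.7) and (3.6),
$$\begin{aligned}
\mathcal DQ&=r+P+\sum_iz_ie^{p_iY}\big[p_ih_i(Q)(\lambda-Q)J+h_i'(Q)(QJ+\Delta)\big]\\
&=Q+QJ\sum_ip_iz_ie^{p_iY}+\Omega\Delta\\
&=QJ+\Omega\Delta .
\end{aligned}$$
So $\Delta=\Omega\Delta$. Every term of $\Omega$ contains some $z_i$, so $\Omega^{n+1}=0$, and therefore $\Delta=0$. Hence $\tilde g$ satisfies (3.1), and $\tilde g=g$. This proves Theorem 1.1. ∎

## 4. Trees with a given degree sequence

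In this section $T=T_n$ has the prescribed degrees and $n\ge3$. Unless stated otherwise, $X$ is a uniformly random word of length $n-1$ in which each $i$ occurs $d_i$ times.

The use of such words goes back to Foata and Fuchs [13]. Lemmas 4.3 and 4.4 are variants of results in [9] and [11]. We prove them because we also need the weights $E_v^*$.

### 4.1. Counting subtrees

**Lemma 4.1.** *Let $\mathbf s$ be a rooted tree with nodes in $[n]$ and $e$ edges, in which $v$ has $c_v$ children. The probability that $T$ contains $\mathbf s$, with the same parent relation, is*
$$\frac{\prod_{v\in\mathbf s}(d_v)_{c_v}}{(n-1)_e}.$$
*If $e<n-1$, the probability that in addition the roots agree is this number times $\sum_{v\in\mathbf s}(d_v-c_v)/(n-1-e)$.*

*Proof.* By the classical enumeration of trees by degrees, there are $(n-1)!$ trees with the given degrees once the children of each node are ordered. Of these, $d_i(n-2)!$ have root $i$. The edges of $\mathbf s$ can be assigned positions among the children in $\prod_v(d_v)_{c_v}$ ways. Having done this, contract $\mathbf s$ to one node with $\sum_{v\in\mathbf s}(d_v-c_v)$ children, and apply the same count with $n-e$ nodes. ∎

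**Lemma 4.2.** *For $h\ge1$, the expected number of nodes at distance $h$ from the root, or from a uniform node, is at most $2+5h\sigma^2/n$. For $h<n-1$, with probability at least $1-h\sigma^2/(n-1)$, every node at height less than $h$ has exactly one child.*

*Proof.* We may assume $h<n-1$, since at most one node is at distance $n-1$ from a given node. Fix distinct $v_0,\dots,v_{h-1}$ and let $D=\sum_{i<h}(d_{v_i}-1)$. By Lemma 4.1, the probability that $v_0,\dots,v_h$ is a path from the root is
$$\mathbf P(X_1=v_0,\dots,X_h=v_{h-1})\,\frac{D+d_{v_h}}{n-1-h}.$$
The sum of the last factor over all choices of $v_h$ is $1+D$. Also $\mathbf E(d_{X_j}-1)=\sigma^2/(n-1)$. So the expected number of nodes at height $h$ is at most $1+h\sigma^2/(n-1)$.

Restricting to paths with $D=0$ shows that the event in the second assertion has probability $\mathbf P(d_{X_1}=\dots=d_{X_h}=1)$. A union bound gives that assertion.

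Now count ordered pairs of nodes at distance $h$. At most $2n$ of them consist of a node and one of its ancestors. For the other pairs, there are $h-1$ positions for the common ancestor on the path and at most $n^2$ choices of endpoints. By Lemma 4.1, the sum over the interior nodes of the probability that $T$ contains the path is at most
$$\mathbf P(X_1=X_2)=\frac{\sigma^2}{(n-1)(n-2)}.$$
Dividing the total by $n$ gives the bound. ∎

**Lemma 4.3.** *Suppose that $X$ has at least $m$ repeats, and let $U_1,\dots,U_m$ be independent uniform nodes. There is a coupling in which, with probability at least $1-m(m+\mathbf ER_m)/n$, the subtree of $T$ spanned by the root and $U_1,\dots,U_m$ is $\mathbf t_m(X)$ with leaf $l$ named $U_l$.*

*Proof.* Take the $U_l$ independent of $X$. With at least the stated probability, they are distinct and do not occur in $X$ before $R_m$.

Fix distinct values $u_1,\dots,u_m$, and a rooted tree $\mathbf s$ with these leaves and $e<n-1$ edges. Reading the successive branches of $\mathbf s$ determines the first $e$ letters of any word that produces $\mathbf s$. The next letter must be a repeat. So $X$ produces $\mathbf s$ with probability
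$$\frac{\prod_v(d_v)_{c_v}}{(n-1)_e}\cdot\frac{\sum_{v:c_v\ge1}(d_v-c_v)}{n-1-e}.$$
By Lemma 4.1, this is at most the probability that the subtree of $T$ spanned by the root and $u_1,\dots,u_m$ is $\mathbf s$. This domination gives the coupling. ∎

### 4.2. The first branches

We treat two settings together.

**(D)** The tree is $T_n$, with $\sigma\to\infty$, $\sigma/n\to0$ and $d_i/\sigma\to\theta_i$. Put $\gamma=\sigma/n$, $\omega_i=(d_i-1)_+/\sigma$ and $\beta_i=d_i(d_i-1)/\sigma^2$. Let $\mu$ be uniform on $[n]$.

**(P)** The tree is a $\mathbf p$-tree with finite support, and $X$ has independent letters with law $\mathbf p$. Here $\mathbf p$ depends on $n$, is nonincreasing, and satisfies $\gamma:=\|\mathbf p\|_2\to0$ and $p_i/\gamma\to\theta_i$. Put $\omega_i=p_i/\gamma$, $\beta_i=\omega_i^2$ and $\mu=\mathbf p$.

In both settings $\sum_i\beta_i=1$ and $\beta_i\to\theta_i^2$. In (D) the word has $\sum_i(d_i-1)_+\ge\sigma^2/d_1\to\infty$ repeats.

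Every $\theta$ arises in (P). To see this, take as weights the positive $\theta_i$ with $1\le i\le n$, together with $n^2$ copies of $(\theta_0+n^{-1/2})/n$, and normalize.

**Lemma 4.4.** *In either setting, fix $m$. The distances between the root and the leaves of $\mathbf t_m(X)$, multiplied by $\gamma$, converge jointly in distribution to those of $\mathcal R_m$. If $N_i$ counts the occurrences of $i$ before $R_m$, then*
$$\sum_i\omega_iE_i^*(N_i)\overset d\to Z_m(\theta).$$

*Proof.* Let the letters arrive in continuous time. In (D), each of the $d_i$ copies of $i$ arrives at an independent exponential time with mean $\sigma$. In (P), the letter $i$ arrives according to a Poisson process of rate $\omega_i$. The order of arrival gives $X$. By Chebyshev's inequality and monotonicity, $\gamma$ times the number of arrivals by time $x$ converges to $x$ in probability, uniformly on compact sets.

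Fix a horizon $x_0$. For each fixed $i$, the arrivals of $i$ in $[0,x_0]$ converge in total variation to those of $\Pi_i$. Choose $I=I_n\to\infty$ so slowly that this holds jointly for $i\le I$, and that
$$\sum_{i\le I}|\omega_i-\theta_i|\to0,\qquad\sum_{i>I}\beta_i\to\theta_0^2 .$$

The letters $i>I$ have uniformly vanishing arrival rates. The probability that one of them arrives three times before $x_0$ is $o(1)\sum_i\beta_i=o(1)$. The first two arrival times of such a letter have joint density $(1+o(1))\beta_i$ on $\{0<z<y<x_0\}$, uniformly in $i$. These pairs are independent and $\max_{i>I}\beta_i\to0$. So their point process converges in total variation to the restriction of $\Pi_0$.

We may therefore couple the constructions so that, with probability tending to one, the following holds up to time $x_0$. The repeats occur at the cutpoints, and the repeated letters first occur at the corresponding joinpoints. Distances in $\mathbf t_m(X)$ are sums of differences of the indices of these arrivals. Letting $x_0\to\infty$ proves the first assertion.

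For the second, consider
$$\sum_{i>I}\omega_iE_{i,1}\mathbf 1\{i\text{ has arrived by time }x\}.$$
Its mean tends to $\theta_0^2x$. Its variance is at most $2\max_{i>I}\omega_i$ times its mean. So it converges in probability to $\theta_0^2x$, uniformly on $[0,x_0]$ by monotonicity. At most $m$ letters $i>I$ have $N_i\ge2$, and their contribution tends to zero in probability.

Under the coupling, the sum over $i\le I$ converges to the series in $Z_m(\theta)$. This follows from $N_i\le m$, the choice of $I$, and the convergence of that series. ∎

### 4.3. The early cuts

For $b>0$ put
$$I_b=\int_0^b\mu(C_{\gamma u})\,du .$$

**Lemma 4.5.** *In the planted case, $I_b$ converges in distribution to a variable $Z_{k,b}(\theta)$ whose law is the same in (D) and (P). In the root case, $I_b$ converges to $Z_{1,b}(\theta)$. Moreover, $Z_{k,b}(\theta)\overset d\to Z_k(\theta)$ as $b\to\infty$.*

*Proof.* Let $U_1,\dots,U_r$ be further independent nodes with law $\mu$. Then
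$$\mathbf EI_b^r=\int_{[0,b]^r}\mathbf P\big(U_l\in C_{\gamma u_l}\text{ for all }l\le r\big)\,du_1\cdots du_r. \tag{4.1}$$

Condition on the tree and on all the selected nodes. By inclusion–exclusion over the sources, the probability in (4.1) is a finite signed sum of probabilities that specified paths survive until specified times $\gamma u_l$. Each such probability equals $\exp(-\int_0^b\gamma L(u)\,du)$, where $L(u)$ is the length of the union of the paths with $u_l>u$. In a tree, the length of a union of paths is a continuous function of the distances between their endpoints. So the conditional probability is a bounded continuous function of the rescaled distances between the sources and the $U_l$.

Apply Lemma 4.4 with $m=k+r$, together with (F) in setting (P) and Lemma 4.3 in setting (D). In (D) we have $\mathbf ER_m=o(n)$, because $R_m\leq n$ and $\gamma R_m$ is tight. Planted edges have rescaled length $\gamma\to0$. It follows that (4.1) has the same limit in both settings. Since $0\le I_b\le b$, convergence of moments gives convergence in distribution.

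The same argument applies in the root case. In (P), rerooting invariance identifies its limit with that of the planted case with $k=1$.

For the last assertion, work in (P). By Theorem 1.1, (F) and Lemma 4.4,
$$I_\infty=\gamma^{-1}\int_0^\infty\mathbf p(C_t)\,dt\overset d\to Z_k(\theta).$$
The number of edges between $w_1$ and $U_1$ has the law of $R_1-1$, by rerooting invariance and (F). A union bound gives $\mathbf P(R_1-1=h)\le h\gamma^2$. Hence
$$\mathbf E(I_\infty-I_b)\le k\sum_{h\ge1}h\gamma^2\int_b^\infty e^{-\gamma hu}du=k\gamma\sum_{h\ge1}e^{-\gamma bh}\le\frac kb .$$
Let $n\to\infty$ and then $b\to\infty$. ∎

### 4.4. The proof of Theorem 1.4

If $\zeta>0$, we are in setting (D). Lemmas 4.3 and 4.4 then give $W_k/\sigma\overset d\to Z_k(\theta)$. Here the nodes $V_j$ themselves contribute a negligible amount, since $\mathbf Ed_{V_j}\le1$.

We now treat the planted and root cases together. Let $K=2k$ in the first and $K=1$ in the second. Fix $b>0$ and put $t=b\sigma/n$. We have
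$$M(t)/s_n\overset d\to\zeta Z_{k,b}(\theta). \tag{4.2}$$
For $\zeta>0$, this follows from Lemma 4.5 and the second bound in (2.1), since $\int_0^t|C_u|\,du=\sigma I_b$. For $\zeta=0$, it follows from the first bound in (2.1).

Consider an edge of $T$ whose far endpoint is at distance $h$ from $V_j$, or from the root in the root case. With probability at most $e^{-ht}/h$, its clock exceeds $t$ and is the smallest on the path from the corresponding source. By Lemma 4.2, the expected number of such pairs of a source and an edge with $h>\ell\geq0$ is at most
$$k\sum_{\ell<h\le n}\Big(\frac2h+\frac{5\sigma^2}{n}e^{-ht}\Big)\le2k\Big(1+\log\frac n{\ell+1}\Big)+\frac{5k\sigma}b. \tag{4.3}$$
By passing to subsequences, it is enough to consider the following two cases.

*Case 1: $\sigma>\log^2n$.* Here $\zeta=1$ and $\log n=o(s_n)$. Taking $\ell=0$ in (4.3) gives
$$\limsup_{n\to\infty}\ \mathbf E[M(\infty)-M(t)]/s_n\le5k/b.$$
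The theorem follows from (4.2) and Lemma 4.5 on letting $b\to\infty$.

*Case 2: $\sigma\le\log^2n$.* Put $\ell=\lfloor n/\log^5n\rfloor$. Call a node *special* if it is the root or does not have exactly one child. At most $\sigma^2/2$ nodes have two or more children, and there are $1+\sum_i(d_i-1)_+\le1+\sigma^2/2$ leaves. So $T$ is a union of at most $\sigma^2+1$ paths with nonspecial interior nodes. Only $O(\ell(\sigma^2+2))=o(n)$ nodes lie within distance $2\ell$ of a special node.

With probability tending to one, then, the $V_j$ are at distance more than $2\ell$ from the special nodes and from each other. In that case two unbranched paths of $\ell$ edges leave each $V_j$. We call these disjoint paths *arms*. In the root case, Lemma 4.2 gives one arm leaving the root, with probability tending to one.

Let $\mathcal G$ be the event that the $K$ arms exist and that none of their clocks rings by time $t$. Since $\ell t\to0$, we have $\mathbf P(\mathcal G)\to1$.

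Read each arm outwards, and call an edge a *record* if its clock is smaller than all earlier clocks on that arm. Let $A$ be the total number of records on the arms. On $\mathcal G$, the difference between $M(\infty)-M(t)$ and $A$ comes from three sources.

- There are at most $k$ planted edges.
- A record may fail to be cut because the adjacent planted edge has a smaller clock. The expected number of such records is at most $K\sum_h(\frac1h-\frac1{h+1})\le K$.
- Every other cut after time $t$ that is not a record on an arm is counted in (4.3).

Thus
$$\mathbf E\big[\,|M(\infty)-M(t)-A|\,;\mathcal G\big]\le O(\log\log n)+5k\sigma/b. \tag{4.4}$$

Condition on $T$, on $S_k$, and on the history of the clocks up to time $t$. This determines $M(t)$ and $\mathcal G$. On $\mathcal G$, the clocks on the arms remain independent and identically distributed. So $A$ is conditionally a sum of independent Bernoulli variables, with $K$ of parameter $1/h$ for each $h\le\ell$.

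Since $\log\ell=\log n-O(\log\log n)$, the variable $(A-K\log n)/\sqrt{K\log n}$ is asymptotically standard normal and independent of $M(t)$. With (4.2), this gives
$$\frac{M(t)+A-K\log n}{s_n}\overset d\to\zeta Z_{k,b}(\theta)+\sqrt{K(1-\zeta^2)}\,\mathcal N .$$
Now use (4.4) and let $b\to\infty$. ∎

### 4.5. The proof of Theorem 1.5

Choose $I_n\to\infty$ slowly enough that $\sum_{i\le I_n}|d_i/n-\rho_i|\to0$. Then $\max_{i>I_n}d_i/n\to0$. So, in any initial segment of $X$ of fixed length, the letters exceeding $I_n$ are distinct with probability tending to one.

After the names of these letters are forgotten, the segment converges in distribution to that of a word $X^\infty$ with independent letters. Each letter of $X^\infty$ is $i$ with probability $\rho_i$. With probability $1-\rho$, it is a *fresh* letter that never recurs. In particular $R_m$ is tight, and $\mathbf t_m(X)$ converges in distribution to $\mathbf t_m(X^\infty)$ as a finite tree with numbered leaves.

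Deleting the fresh letters from $X^\infty$ leaves independent letters with law $\mathbf p$. The runs of fresh letters have independent lengths distributed as $L-1$, where $\mathbf P(L=j)=\rho(1-\rho)^{j-1}$ for $j\geq1$. By (F), the tree $\mathbf t_m(X^\infty)$ is therefore obtained from the spanned subtree of a planted $\mathbf p$-tree in two steps:

- replace each edge by a path whose length is an independent copy of $L$;
- insert, between a new root and the old one, a path whose length is an independent copy of $L-1$.

These paths survive until time $t$ with probabilities $\mathbf Ee^{-tL}=q(t)$ and $e^tq(t)$, respectively.

Apply Lemma 4.3 with $m=k+r$ to $V_1,\dots,V_k$ and to $r$ further uniform nodes $U_1,\dots,U_r$. In the limit, $w_j$ is joined to a node of the $\mathbf p$-tree by a path of $L+1$ edges, which has survival function $e^{-t}q(t)$. Each $U_l$ is joined by its own path of $L$ edges to an independent node with law $\mathbf p$.

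As in (4.1), every moment of $n^{-1}\int_0^b|C_t|\,dt$ thus converges to the corresponding moment of $\int_0^bq(t)\mathbf p(C_t)\,dt$ in the limiting model. The same holds in the root case, where the inserted path plays the role of the planted edge. These variables are bounded, so by (2.1),
$$M(b)/n\overset d\to\int_0^bq(t)\mathbf p(C_t)\,dt .$$
Finally, $\mathbf E[M(\infty)-M(b)]\le(n+k)e^{-b}$ and $q(t)\le e^{-t}$. Let $b\to\infty$. ∎

## 5. Conditioned Galton–Watson trees with arbitrary variance

*Proof of Theorem 1.2.* First consider deterministic degree sequences with $\log n=o(\sigma_n)$ and $\sigma_n=o(n)$. Every subsequence has a further subsequence along which $d_i/\sigma_n\to\theta_i$ for all $i$. Along it, by Theorem 1.4, both $M(T_n,S_k)/\sigma_n$ and $W_k/\sigma_n$ converge to $Z_k(\theta)$, and $\kappa(T_n)/\sigma_n$ converges to $Z_1(\theta)$. The limits have no atoms, so the distribution functions converge uniformly. Hence the conclusion of Theorem 1.2 holds for such degree sequences.

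Now let $T_n$ be the conditioned Galton–Watson tree. Label its nodes in decreasing order of degree, breaking ties uniformly, and forget the order of the children. Given its degree sequence, the result is uniform.

For any critical $\xi$ with $\xi_1\neq1$, the proportion of nodes with $j$ children converges in probability to $\xi_j$ [16, Theorem 7.11]. Since $\sum_jj\xi_j=1$ and $\sum_id_i=n-1$, it follows that $d_1/n\to0$ in probability. Hence $\sigma_n/n\to0$ in probability. Also $\xi_j>0$ for some $j\ge2$, so for some $c>0$ we have $\sigma_n^2\ge cn$ with probability tending to one.

Thus the two suprema, computed conditionally on the degree sequence, tend to zero in probability. Take expectations. ∎

*Proof of Corollary 1.3.* By Theorem 1.2 it suffices to find the limit of $W_1/a_n$. The contribution of $V_1$ has mean at most one, so we may replace $W_1$ by the sum $W'$ over the strict ancestors of $V_1$.

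Let $\hat\xi_1,\hat\xi_2,\dots$ be independent with the size-biased law of $\xi$. Let $E,E_1,E_2,\dots$ be independent standard exponentials, and put
$$D_h=\sum_{j\le h}(\hat\xi_j-1),\qquad \tilde D_h=\sum_{j\le h}(\hat\xi_j-1)E_j .$$
Let $(\Sigma_m)$ be a random walk with steps distributed as $\xi-1$. A Galton–Watson forest of $j$ trees has $m$ nodes with probability $\frac jm\mathbf P(\Sigma_m=-j)$ [19, Section 6.1]. Removing the $h$ strict ancestors of $V_1$ leaves a forest with $n-h$ nodes, so
$$\mathbf Ef(W'/a_n)=\sum_{h=0}^{n-1}\mathbf E\Big[f(\tilde D_h/a_n)\,\frac{D_h+1}{n-h}\,\frac{\mathbf P(\Sigma_{n-h}=-D_h-1\mid D_h)}{\mathbf P(\Sigma_n=-1)}\Big]. \tag{5.1}$$

The convex functions $\Psi_n(u)=n(\mathbf Ee^{-u(\xi-1)/a_n}-1)$ converge to $u^\alpha$, so their derivatives converge too. Therefore, for $u>0$,
$$\Phi_n(u):=\frac n{a_n}\big(1-\mathbf Ee^{-u(\hat\xi_1-1)/a_n}\big)=\Psi_n'(u)-\frac{\Psi_n(u)}{a_n}\to\alpha u^{\alpha-1}.$$
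The function $\Phi_n$ is increasing and concave and vanishes at $0$, so $\Phi_n(u)\le\Phi_n(1)\max(1,u)$. Also $a_n=o(n)$. By dominated convergence, for $h=\lfloor xn/a_n\rfloor$ the pair $(D_h,\tilde D_h)/a_n$ converges in distribution to a pair $(\mathcal S_x,\tilde{\mathcal S}_x)$ with
$$\mathbf Ee^{-u\mathcal S_x-\lambda\tilde{\mathcal S}_x}=\exp\big(-\alpha x\,\mathbf E(u+\lambda E)^{\alpha-1}\big). \tag{5.2}$$

Let $g$ be the density of the stable law with Laplace transform $e^{u^\alpha}$. It satisfies $g(0)=1/(\alpha\Gamma(1-1/\alpha))$. The local limit theorem [14, Theorem 4.2.1] states that $\sup_j|a_m\mathbf P(\Sigma_m=j)-g(j/a_m)|\to0$. Applying it and Fatou's lemma to (5.1) gives, for bounded continuous $f\ge0$,
$$\liminf_{n\to\infty}\mathbf Ef(W'/a_n)\ge\int f\,d\nu:=\frac1{g(0)}\int_0^\infty\mathbf E\big[f(\tilde{\mathcal S}_x)\,\mathcal S_x\,g(-\mathcal S_x)\big]dx. \tag{5.3}$$

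To identify $\nu$ we use two facts. First, by (5.2), the pair $m^{1/\alpha}(\mathcal S_x,\tilde{\mathcal S}_x)$ has the law of $(\mathcal S_{x'},\tilde{\mathcal S}_{x'})$ with $x'=m^{1-1/\alpha}x$. Second, the first passage time of the stable process below $-y<0$ has density $ym^{-1-1/\alpha}g(-ym^{-1/\alpha})$ in $m$, and its Laplace transform at $1$ is $e^{-y}$ [4, Chapter VII]. Changing variables from $x$ to $x'$, we obtain
$$\begin{aligned}
g(0)\int_0^\infty e^{-m}m^{-1/\alpha}\int e^{-\lambda m^{1/\alpha}z}\,\nu(dz)\,dm
&=\int_0^\infty\mathbf E\Big[e^{-\lambda\tilde{\mathcal S}_x}\int_0^\infty e^{-m}\,\mathcal S_x\,m^{-1-1/\alpha}g(-\mathcal S_xm^{-1/\alpha})\,dm\Big]dx\\
&=\int_0^\infty\mathbf Ee^{-\mathcal S_x-\lambda\tilde{\mathcal S}_x}\,dx\\
&=\frac1{\alpha\,\mathbf E(1+\lambda E)^{\alpha-1}} .
\end{aligned}$$

Taking $\lambda=0$ shows that $\nu$ is a probability measure. Applying (5.3) to $f$ and $1-f$, for $0\le f\le1$, then shows that $W'/a_n$ converges in distribution to $\nu$. After multiplication by $\alpha$, the last display is the formula in the corollary. It determines $\nu$, because the characteristic function of $\log G$ has no zeros. ∎
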